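# Ergodic and nonergodic entanglement in phases of an alternating field XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nearest-neighbor entanglement in the infinite anisotropic XY chain after its uniform and alternating transverse fields are switched off. Numerical work has led to the conclusion that this entanglement is always ergodic. We prove that it is not. For every anisotropy $0<\gamma<1$, the low-temperature ergodicity score is positive on an open part of the antiferromagnetic phase. At weak fields this region is a double wedge, whose opening angle we obtain exactly. For $4/5\le\gamma<1$, we give explicit fields and nonzero temperatures at which the long-time entanglement exceeds the equilibrium value at *every* temperature. These include the parameter point left undecided in earlier work. In contrast, we prove that low-temperature entanglement is ergodic throughout the paramagnetic and dimer phases. Nonergodicity thus occurs in exactly one of the three phases.

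## I. Introduction

An isolated many-body system need not relax to canonical equilibrium. The XY chain [1] is a classic example, since its transverse magnetization is nonergodic after a sudden change of the field [2]. For entanglement the question also has a practical side: can unitary evolution leave two neighboring spins more entangled than a heat bath can?

Sen(De), Sen, and Lewenstein observed numerically that the long-time entanglement of the XY chain differs from that of the canonical state with the same energy [3]. Prabhu, Sen(De), and Sen removed the energy constraint and reported that entanglement then becomes ergodic [4]. Chanda *et al.* added an alternating field, which produces a dimer (DM) phase besides the antiferromagnetic (AFM) and paramagnetic (PM) ones [5]. They concluded, to three decimal places, that entanglement is always ergodic. They also noted that a small weak-field region, represented by their "Case III", could not be decided at that accuracy.

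Later work includes an extension to Dzyaloshinskii–Moriya interactions [6] and comparisons of the entangled regions of generalized and ordinary Gibbs states [7]. Stationary concurrence above the ground-state value has been observed for quenches that increase a uniform field [8]. These comparisons rest on numerical evaluation.

Here we settle the question analytically, phase by phase, using the ergodicity score of Ref. [5]. Theorem 1 shows that entanglement is nonergodic in part of the AFM phase for every $0<\gamma<1$. Theorem 2 shows that for $\gamma\ge4/5$ this persists when arbitrary comparison temperatures are allowed, and it decides Case III. Theorem 3 proves ergodicity in the other two phases.

Section II introduces the model, and Sec. III gives the two-site states in closed form. Section IV contains the theorems and Sec. V a discussion. The longer estimates are in the appendices. No simulation is used; decimal constants come from elementary arithmetic and tabulated elliptic integrals.

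## II. The model

In units $J=k_B=\hbar=1$, the Hamiltonian is

$$
H=\frac12\sum_j\Big[\frac{1+\gamma}{2}\sigma^x_j\sigma^x_{j+1}+\frac{1-\gamma}{2}\sigma^y_j\sigma^y_{j+1}+\big(\lambda_1+(-1)^j\lambda_2\big)\sigma^z_j\Big],\tag{1}
$$

with $0<\gamma<1$. The chain starts in the canonical equilibrium state (CES) at temperature $T=1/\beta$, and both fields are removed at $t=0$. The thermodynamic limit is taken first, and $T=0$ means $T\to0$.

### A. Fermionic form and phases

Put $c=\cos k$, $s=\sin k$, $y=\gamma s$, $\mu=1-\gamma^2$, and

$$
z=c+iy=\varepsilon e^{i\varphi},\qquad \varepsilon^2=1-\mu s^2,\qquad \kappa=\lambda_1^2-\lambda_2^2 .
$$

The Jordan–Wigner transformation [1] gives Majorana operators with $\sigma^z_j=iB_jA_j$, $\sigma^x_j\sigma^x_{j+1}=iB_jA_{j+1}$, and $\sigma^y_j\sigma^y_{j+1}=iB_{j+1}A_j$. Then $H=\frac i2\sum_{jl}M_{jl}B_jA_l$ with $M$ real. On the momentum pair $(k,k+\pi)$,

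$$
M=\lambda_1+z\Sigma_3+\lambda_2\Sigma_1,\tag{2}
$$

where $\Sigma_i$ are Pauli matrices. Since $\det M=\kappa-z^2$, the gap closes at $\kappa=1$ and $\kappa=-\gamma^2$. The phases are PM for $\kappa>1$, DM for $\kappa<-\gamma^2$, and AFM in between [5].

### B. Zero-field integrals

Write $\langle f\rangle=\frac2\pi\int_0^{\pi/2}f\,dk$, and define

$$
P=\langle c^2/\varepsilon\rangle,\quad Q=\langle s^2/\varepsilon\rangle,\quad C=\langle c^2s^2/\varepsilon\rangle,\quad Z=P+Q,\quad q_0=\gamma Q .
$$

In terms of complete elliptic integrals with parameter $\mu$, $Z=2\mathbf K/\pi$ and $Q=2(\mathbf K-\mathbf E)/(\pi\mu)$. The identity $\langle (sc\varepsilon)'\rangle=0$ gives $3\mu C=P-\gamma^2Q$.

Taking $\pi/2-\varphi$ as the integration variable yields

$$
\langle f(\cos\varphi,\sin\varphi)\,\varepsilon^{-j}\rangle=\gamma^{1-j}\langle f(s,c)\,\varepsilon^{j-2}\rangle.\tag{3}
$$

We also use $\langle g^2s^2/(c^2+g^2s^2)\rangle=g/(1+g)$ for $g>0$. In particular, $\tau:=\langle\sin^2\varphi\rangle=\gamma/(1+\gamma)$. Since $q_0=\langle s\sin\varphi\rangle$, $\sin\varphi\le s$, and $1/\varepsilon\ge1+\mu s^2/2$,

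$$
\tau\le q_0\le\sqrt{\tau/2}<\tfrac12,\qquad P\ge\tfrac12+\tfrac{\mu}{16}.\tag{4}
$$

## III. Equilibrium and stationary states: Two-site entanglement

All states considered are Gaussian. Let $G_{jl}$ be the expectation value of $-iB_jA_l$. In the CES, $G=M|M|^{-1}\tanh(\beta|M|/2)$ with $|M|=\sqrt{M^TM}$, and the off-diagonal $AA$ and $BB$ correlators vanish [1,2].

### A. Logarithmic negativity

Write $G_{j,j+1}=p+q$, $G_{j+1,j}=p-q$, and $G_{jj}=m+(-1)^jm_s$. By Wick's theorem, the $zz$ correlator is $m^2-m_s^2-p^2+q^2$. The partial transpose of the two-site state has two $2\times2$ blocks, whose lower eigenvalues are $-F_1/4$ and $-F_2/4$, where

$$
\begin{aligned}
F_1&=2p^2-q^2+m_s^2-(1-r_1)^2, & r_1&=\sqrt{p^2+m^2},\\
F_2&=2q^2-p^2+m^2-(1-r_2)^2, & r_2&=\sqrt{q^2+m_s^2}.
\end{aligned}\tag{5}
$$

At most one eigenvalue is negative, so the logarithmic negativity (LN) [9] is

$$
\mathcal L=\log_2\big[1+\tfrac12\max(0,F_1,F_2)\big].
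$$

### B. Zero-field equilibrium state

At zero field, $G=ae^{i\varphi}\Sigma_3$ with $a=\tanh(\beta\varepsilon/2)$. Thus $m=m_s=0$, $p=\langle ac\cos\varphi\rangle$, and $q=\langle as\sin\varphi\rangle$. With $n=1-a$,

$$
\delta p:=P-p=\langle nc^2/\varepsilon\rangle,\qquad \delta q:=q_0-q=\gamma\langle ns^2/\varepsilon\rangle.\tag{6}
$$

Because $a$ increases with $c$, Chebyshev's integral inequality gives $p/P\ge q/q_0$. Hence $p\ge q$ and $F_2\le2q-1<0$. We denote the LN of this state by $\mathcal L_{\rm eq}(T)$. At $T=0$, $F_1$ equals

$$
F_0=(1+P)^2-q_0^2-2\ \ge\ \tfrac7{16}(1-2\tau)>0,\tag{7}
$$

where we used (4) and $\mu\ge1-2\tau$.

### C. Stationary state

Let $U=e^{i\varphi}\Sigma_3$ and $B'=U^TB$. For $t>0$, $\dot A=-\varepsilon B'$ and $\dot B'=\varepsilon A$. As $\varepsilon$ is a scalar on each momentum pair,

$$
G(t)=\cos^2(\varepsilon t)\,G+\sin^2(\varepsilon t)\,UG^\dagger U,
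$$

and the off-diagonal $AA$ and $BB$ correlators carry a factor $\sin2\varepsilon t$. The function $\varepsilon(k)$ is analytic and nonconstant. By the Riemann–Lebesgue lemma, the local state therefore converges, with

$$
G_\infty=\tfrac12\,(G+UG^\dagger U).\tag{8}
$$

Its LN, $\mathcal L_\infty(T)$, is also the long-time average of the LN.

At $T=0$, $G$ is the unitary polar factor of $M$. For an invertible $2\times2$ matrix, this is $M+(\det M/|\det M|)(\operatorname{adj}M)^\dagger$ divided by the sum $2\Omega$ of the singular values. For $0<k<\pi/2$, choose

$$
\zeta=\sqrt{z^2-\kappa}=|\zeta|e^{i\psi},\qquad0<\psi<\pi/2,\qquad\theta=\psi-\varphi .
$$

Then

$$
G=\frac{e^{i\psi}}{\Omega}\big[-i\lambda_1\sin\psi+\varepsilon\cos\theta\,\Sigma_3+\lambda_2\cos\psi\,\Sigma_1\big],
$$

$$
\Omega^2=\tfrac12\big(\lambda_1^2+\lambda_2^2+\varepsilon^2+|\zeta|^2\big)=\varepsilon^2\cos^2\theta+\lambda_1^2\sin^2\psi+\lambda_2^2\cos^2\psi.\tag{9}
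$$

The map (8) projects the coefficients of $1$ and $\Sigma_3$ onto $e^{i\varphi}\mathbb R$, and that of $\Sigma_1$ onto $ie^{i\varphi}\mathbb R$. Consequently (6) holds in the stationary state, with

$$
a=\frac{\varepsilon\cos^2\theta}{\Omega},\quad b=\frac{\lambda_1\sin\psi\sin\theta}{\Omega},\quad d=\frac{\lambda_2\cos\psi\sin\theta}{\Omega},\tag{10}
$$

and $m=\langle b\cos\varphi\rangle$, $m_s=-\langle d\sin\varphi\rangle$. The survival of $m_s$ reflects the additional conservation laws of the zero-field chain found by Fagotti [10].

Equations (5)–(7) give

$$
F_1-F_0=2q_0\delta q-\delta q^2-2(1+P)\delta p+\delta p^2+m_s^2+(2r_1-2p-m^2).\tag{11}
$$

Since $p\le r_1\le1$, the last bracket lies between $0$ and $m^2(1/p-1)$.

## IV. Ergodicity of entanglement

The ergodicity score used in Ref. [5] is

$$
\eta=\max\Big[0,\ \mathcal L_\infty(T)-\max_{T/10\le T'\le10T}\mathcal L_{\rm eq}(T')\Big].
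$$

The factor $10$ may be replaced by any fixed number greater than one. We call a point *ergodic* (*nonergodic*) *at low temperature* if $\eta=0$ ($\eta>0$) for all sufficiently small $T$. Both LNs are continuous at $T=0$ by dominated convergence. A strict inequality between $\mathcal L_\infty(0)$ and $\mathcal L_{\rm eq}(0)$ therefore decides the question.

### A. Antiferromagnetic phase

**Theorem 1.** *Let $0<\gamma<1$ and $\alpha=PQ-C(1+Z)$.*

*(a) One has $\alpha\ge C(Z-1)>0$, and*

$$
\mathcal L_\infty(0)-\mathcal L_{\rm eq}(0)=\frac{\alpha\lambda_1^2-(\alpha+Q)\lambda_2^2}{(2+F_0)\ln2}+O(|\lambda|^4).\tag{12}
$$

*Along any ray with $|\lambda_2/\lambda_1|<\sqrt{\alpha/(\alpha+Q)}$, sufficiently weak nonzero fields are thus nonergodic at low temperature. If the inequality is reversed, they are ergodic.*

*(b) Every point with $\lambda_2=0$ and $0<\lambda_1^2\le\gamma^2(1-\gamma^2)/20$ is nonergodic at low temperature.*

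*Proof.* Since $\varepsilon\ge\gamma$, we have $\theta=O(|\lambda|^2)$ uniformly in $k$. Equations (9) and (10) give $m,m_s=O(|\lambda|^3)$ and

$$
n=\frac{\lambda_1^2\sin^2\varphi+\lambda_2^2\cos^2\varphi}{2\varepsilon^2}+O(|\lambda|^4).
$$

By (3), up to $O(|\lambda|^4)$,

$$
2\delta p=C\lambda_1^2+(Q-C)\lambda_2^2,\qquad2\gamma\,\delta q=(P-C)\lambda_1^2+C\lambda_2^2 .
$$

Inserting these in (11) proves (12), because $F_2<0$ near zero field.

To find the sign of $\alpha$, let $Z_j=\langle\cos(2jk)/\varepsilon\rangle$. Then $4PQ=Z^2-Z_1^2$ and $8C=Z-Z_2$, so

$$
\alpha=\tfrac14\,(ZZ_2-Z_1^2)+C(Z-1).
$$

With $g=(1-\gamma)/(1+\gamma)$, we have $\varepsilon=|1+ge^{2ik}|/(1+g)$. Write $Z_j$ as a contour integral in $x=-e^{2ik}$ and collapse the contour onto the cut $[0,g]$:

$$
(-1)^jZ_j=\frac{1+g}{\pi}\int_0^g\frac{x^j\,dx}{\sqrt{x(g-x)(1-gx)}} .
$$

These are moments of a positive measure, so $ZZ_2\ge Z_1^2$ by the Cauchy–Schwarz inequality. Since $Z>1$, part (a) follows. Part (b) is proved in Appendix A. ∎

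The mechanism is visible in (11). Exciting a mode near $k=\pi/2$ lowers $q$ while hardly changing $p$, and this increases entanglement. A uniform field excites these modes strongly enough to outweigh the loss from the others.

### B. Comparison with all temperatures

Weak heating has a similar effect. As $T'\to0$, the thermal $n$ concentrates at $k=\pi/2$, so $\delta p/\delta q\to0$. Equation (11) then shows that $\mathcal L_{\rm eq}(T')>\mathcal L_{\rm eq}(0)$ for small $T'>0$. Exceeding every canonical value, which is *strong* nonergodicity in the terminology of Ref. [4], therefore requires a separate argument.

**Theorem 2.** *Let $4/5\le\gamma<1$, $\lambda_1=\frac14\sqrt{1-\gamma^2}$, $\lambda_2=0$, and $0\le T\le(1-\gamma^2)/20$. Then*

$$
\mathcal L_\infty(T)-\sup_{T'\ge0}\mathcal L_{\rm eq}(T')>2\times10^{-5}\,\frac{(1-\gamma^2)^2}{\gamma^4}.
$$

The proof is in Appendix B. By continuity, the inequality persists in a neighborhood of these fields.

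**Remark 1.** The choice $\gamma=0.8$, $\beta=100$ gives $(\lambda_1,\lambda_2)=(0.15,0)$. This is Case III of Ref. [5], which is therefore strongly nonergodic. There $\alpha\approx0.0164$, and the leading term of (12) is about $2.5\times10^{-4}$ ebits, below the accuracy of that study.

**Remark 2.** At $\gamma=1$ the evolution is periodic and every zero-field CES is separable. The time-averaged LN is then strongly nonergodic whenever the initial pair is entangled.

### C. Paramagnetic and dimer phases

**Theorem 3.** *Let $0<\gamma<1$. If $\lambda_1^2\ge\lambda_2^2+1$ or $\lambda_2^2\ge\lambda_1^2+\gamma^2$, then $\mathcal L_\infty(0)<\mathcal L_{\rm eq}(0)$. Every point of the PM and DM phases, including the critical lines, is ergodic at low temperature.*

Since $F_0>0$, it suffices to show that $F_1<F_0$ and $F_2<F_0$. Appendix C collects the necessary bounds, and Appendices D and E treat the two phases.

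## V. Discussion

For every $0<\gamma<1$, the set of fields with nonergodic low-temperature entanglement has nonempty interior and lies inside the AFM phase. The conclusion of Ref. [5] thus holds in two phases and fails in the third. Theorem 2 needs no alternating field, so exact ergodicity of entanglement also fails in the uniform chain of Ref. [4], although by a small amount.

Three questions remain. We have located the boundary of the nonergodic region only at weak fields. For $\gamma<4/5$, we have proved nonergodicity in the sense of the score $\eta$, but not against unrestricted comparison temperatures. Finally, Theorem 3 makes no claim about high initial temperatures.

## Appendix A: A finite uniform field

Let $\lambda_2=0$, $R=\lambda_1^2/\gamma^2\le1/20$, and $\ell=\lambda_1/\varepsilon$. Now $M$ is diagonal, and $a$ is the even part in $\ell$ of

$$
(1+\ell\cos\varphi)(1+2\ell\cos\varphi+\ell^2)^{-1/2}.
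$$

The $\ell$ derivative of this expression is $-\ell\sin^2\varphi\,(1+2\ell\cos\varphi+\ell^2)^{-3/2}$. In terms of Legendre polynomials $\mathcal P_j$, therefore,

$$
n=\sin^2\varphi\sum_{j\ge1}\frac{\mathcal P'_{2j-1}(\cos\varphi)}{2j}\,\ell^{2j}
=\sin^2\varphi\Big[\frac{\ell^2}2+\frac38(5\cos^2\varphi-1)\ell^4\Big]+\mathcal R .
$$

Bernstein's inequality $\sin\varphi\,|\mathcal P_j'(\cos\varphi)|\le j$ gives $|\mathcal R|\le\ell^6\sin\varphi/(1-R)$. By (3),

$$
\begin{aligned}
2\delta p/\lambda_1^2&\le C+\tfrac34R\langle c^2s^2(5s^2-1)\varepsilon\rangle+\tfrac{2R}{19}\langle cs^2\rangle,\\
2\gamma\,\delta q/\lambda_1^2&\ge P-C+\tfrac34R\langle c^4(5s^2-1)\varepsilon\rangle-\tfrac{2R}{19}\langle c^3\rangle .
\end{aligned}
$$

In the first line, replacing $\varepsilon$ by its value at $s^2=1/5$ increases the integrand, so the first average is at most $3/16$. The first average in the second line is at least $5\gamma/16-3/8$. Also $\langle c^3\rangle=2\langle cs^2\rangle=4/(3\pi)$. Hence

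$$
2\delta p\le\lambda_1^2(C+0.163R),\qquad2\gamma\,\delta q\ge\lambda_1^2\big[P-C-(0.326-0.234\gamma)R\big]>0 .
$$

The function $2q_0\delta q-\delta q^2$ increases for $\delta q\le q_0$. Equation (11) thus gives

$$
F_1-F_0\ge\lambda_1^2(\alpha-RD),\tag{A1}
$$

$$
D=0.163(1+P)+(0.326-0.234\gamma)Q+\tfrac14(P-C)^2 .
$$

Using $P\ge1/2$ and $P-C\le4/(3\pi)$, we get $D\le0.454+0.326(Z-1)$. Moreover, $Z-1\ge\mu/4$ and $C\ge1/8$. For $R\le\mu/20$ it follows that $RD<0.11(Z-1)<\alpha$. This proves Theorem 1(b). ∎

## Appendix B: Proof of Theorem 2

Here $\mu\le0.36$. Put $\Lambda=2\gamma^2/\mu\ge32/9$.

**Gain from the quench.** The integrals $P$, $Q$, and $P-C$ increase with $\mu$. At $\mu=0.36$ they are below $0.5263$, $0.5883$, and $0.3877$, respectively [11]. Hence $D\le0.37$. The power series of $1/\varepsilon$ gives

$$
\frac{\gamma^2\alpha}{\mu}\ge\frac{\gamma^2C(Z-1)}{\mu}\ge\frac{1-\mu}{32}\Big(1+\frac\mu4\Big)\Big(1+\frac{9\mu}{16}+\frac{25\mu^2}{64}\Big)\ge0.0273,
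$$

since the polynomial decreases with $\mu$. With $\lambda_1^2=\mu/16$, we have $R<1/20$, and (A1) yields, at $T=0$,

$$
F_1-F_0\ge2.6\times10^{-4}\,\mu^2/\gamma^2\ge6.65\times10^{-4}/\Lambda^2.\tag{B1}
$$

The singular values of $M$ are at least $\gamma-\lambda_1\ge0.65$, and $\beta\ge10\Lambda$. The initial temperature therefore changes $G_\infty$ by at most $2e^{-6.5\Lambda}$ in norm. It changes $F_1$ by at most $16e^{-6.5\Lambda}<10^{-7}/\Lambda^2$.

**Gain from heating.** Consider the zero-field CES at any inverse temperature $\beta'$, for which $n=2/(e^{\beta'\varepsilon}+1)$. If $\delta p\ge\delta q$, then (11) gives $F_1^{\rm eq}\le F_0$. Otherwise, (4) and (11) give

$$
F_1^{\rm eq}-F_0\le\delta q-3\delta p\le\gamma\langle(1-4c^2)\,n/\varepsilon\rangle .
$$

The weight $1-4c^2$ changes sign once, at $c^2=1/4$. Two replacements therefore increase the average.

First, replace the increasing factor $(1+e^{-\beta'\varepsilon})^{-1}$ in $n$ by its value at $c^2=1/4$, which is at most one. Second, replace $e^{-\beta'\varepsilon}/\varepsilon$, which is log-convex in $c^2$, by the exponential $\gamma^{-1}e^{-\beta'\gamma-xc^2}$ that agrees with it at $c^2=0$ and $c^2=1/4$.

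Comparing slopes at $c=0$ gives $x\le(\beta'\gamma+1)/\Lambda$. Thus

$$
F_1^{\rm eq}-F_0\le2e^{1-\Lambda x}\max[0,f(x)],
$$

$$
f(x)=\langle(1-4c^2)e^{-xc^2}\rangle=e^{-x/2}\,[2I_1(x/2)-I_0(x/2)],
$$

where $I_0,I_1$ are modified Bessel functions.

The function $e^{x/4}f(x)$ is increasing, and the Bessel series give $2I_1(1.15)<1.352<I_0(1.15)$. Hence $f(x)<0$ for $x\le2.3$. For larger $x$, the bounds $4c^2-1\le3c^2$ and $c^2e^{-xc^2}\le1/(ex)$ give $f'(x)<1/4$. Therefore

$$
F_1^{\rm eq}-F_0\le\max_x\tfrac12(x-2.3)e^{1-\Lambda x}=\frac{e^{-2.3\Lambda}}{2\Lambda}\le\frac{5\times10^{-4}}{\Lambda^2}.
$$

Together with (B1), this leaves a gap of more than $1.6\times10^{-4}/\Lambda^2$. We have $\sup F_1^{\rm eq}<0.34$, and $\log_2(1+F/2)$ has slope above $0.6$ for $F\le0.4$. The gap in LN thus exceeds $2.4\times10^{-5}\mu^2/\gamma^4$. ∎

## Appendix C: Bounds on the stationary state

From here on, $T=0$. Define $\chi\in[0,\pi/2]$ by $\cos\chi=\varepsilon\cos\theta/\Omega$. Then

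$$
a=\cos\theta\cos\chi,\qquad b^2+d^2=\sin^2\theta\sin^2\chi,\qquad|d|\le n\le1.\tag{C1}
$$

Let $u=\Omega^2-\lambda_2^2$ and $w=\Omega^2-\lambda_1^2$, so that $u-w=\kappa$. From (9) and $\kappa=z^2-\zeta^2$,

$$
\zeta\operatorname{Re}(\zeta\bar z)=wc+iuy,\qquad uw=\varepsilon^2|\zeta|^2\cos^2\theta .
$$

It follows that $u,w>0$ and $e^{i\psi}=\varepsilon\cos\theta\,(c/u+iy/w)$. Multiplying by $e^{-i\varphi}$, and using (9) again, gives

$$
\frac{c^2}u+\frac{y^2}w=1,\qquad\tan\theta=\frac{\kappa cy}{uw},\qquad\tan^2\chi=\frac{\lambda_1^2y^2}{w^2}+\frac{\lambda_2^2c^2}{u^2}.\tag{C2}
$$

In particular, $\varepsilon^2$ lies between $u$ and $w$. Put $\xi=|\kappa|/(\gamma^2+|\kappa|)$.

**For $\kappa>0$,** we have $0\le\tan\theta=(1-\varepsilon^2/u)\cot\varphi\le\xi\cot\varphi$. Both $\sin\theta$ and $c$ are at most $\cos\varphi$, so $a^2c^2+b^2\le\cos^2\varphi$. Also $2\cos\psi\sin\theta\le1-\sin\varphi$ and $\Omega\ge|\lambda_1|$. Therefore

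$$
r_1\le1-\tau,\qquad|m_s|\le\frac{|\lambda_2|}{8|\lambda_1|},\qquad m^2\le\langle\cos^2\varphi\rangle\langle\sin^2\theta\rangle\le\frac{(1-\tau)^2\kappa}{\kappa+\gamma^2\tau}.\tag{C3}
$$

**For $\kappa<0$,** we have $0\le-\tan\theta=(1-\varepsilon^2/w)\tan\varphi\le\xi\tan\varphi$. Hence $a^2s^2+d^2\le s^2$. Also $2\sin\psi\,|\sin\theta|\le1-\cos\varphi$, $\;2\cos\varphi\,(1-\cos\varphi)\le\sin^2\varphi$, and $\Omega\ge|\lambda_2|$. Therefore

$$
r_2\le q_0,\qquad|m|\le\frac{\tau|\lambda_1|}{4|\lambda_2|},\qquad\langle\sin^2\theta\rangle\le\gamma\xi.\tag{C4}
$$

## Appendix D: Paramagnetic phase

Let $\kappa\ge1$. If $w>y$, then $c^2/u+y^2/w<(1-y^2)/(1+y)+y=1$, contradicting (C2). Thus $w\le y$, and (C1)–(C2) give $a^2\le1/(1+\lambda_1^2)$. By (C3), $m_s^2\le\lambda_2^2/[32(1+\lambda_1^2)]$.

**First branch.** These bounds, with $\lambda_2^2\le\lambda_1^2-1$, give $2p^2+m_s^2\le P^2$. Hence $F_1\le P^2-\tau^2$, and

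$$
F_0-F_1\ge2P-1-q_0^2+\tau^2\ge\frac\mu8-\frac{\gamma(1-\gamma)}{2(1+\gamma)^2}>0 .
$$

**Second branch.** We have $F_2\le(1+r_2)^2+m^2-2$, with

$$
r_2^2\le\frac{q_0^2+\lambda_2^2/32}{1+\kappa+\lambda_2^2}\le\max\Big(\frac{q_0^2}{1+\kappa},\frac1{32}\Big).
$$

If the maximum is $1/32$, then $F_2\le(1-\tau)^2-0.61$. Otherwise,

$$
F_2\le\Big(1+\frac{q_0}{\sqrt{1+\kappa}}\Big)^2+\frac{(1-\tau)^2\kappa}{\kappa+\gamma^2\tau}-2 .
$$

The $\kappa$ derivative of the right side is at most $-\tau(2\kappa)^{-3/2}+\tau^3/\kappa^2<0$, so we may set $\kappa=1$. Using $\sqrt2\,q_0\le\sqrt\tau\le(\tau+\frac12)/\sqrt2$ and $\gamma(1-\tau)=\tau$,

$$
F_2\le\frac{\tau+1/2}{\sqrt2}+\frac\tau4+(1-\tau)^2-\frac{2\tau^3}3-1 .
$$

In both cases the bound is convex on $0\le\tau\le1/2$ and strictly below $\frac7{16}(1-2\tau)$ at the endpoints. By (7), $F_2<F_0$. ∎

## Appendix E: Dimer phase

Let $\kappa\le-\gamma^2$, and now put $R=\lambda_2^2/\gamma^2\ge1$. Inserting $w\ge u+\gamma^2$ in (C2) gives $u^2\le c^2(\gamma^2+\mu u)$. Since $u\le\varepsilon^2$,

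$$
\tan^2\chi\ge\frac{\lambda_2^2}{\gamma^2+\mu\varepsilon^2}\ge\lambda_2^2.\tag{E1}
$$

### 1. Second branch

Use (4), (C4), (E1), and $\tau^2/\lambda_2^2\le1/(1+\lambda_2^2)$ to obtain

$$
2q^2+m^2\le\frac{\tau+\lambda_1^2/16}{1+\gamma^2+\lambda_1^2}\le\frac{1-\tau}2 .
$$

Since $r_2<1/2$, it follows that $F_2\le(1-2\tau)/4<F_0$.

### 2. Reduction of the first branch

Put $S=\langle n\sin\varphi\rangle$ and $K=2+2P-q_0^2\ge11/4$. By (C1) and (C4), both $\delta q$ and $|m_s|$ are at most $\min(S,q_0)$. As $F_1$ increases with $p$, we may replace $p$ by $\max(p,P-q_0^2)\ge1/4$. Equation (11) then gives

$$
F_1-F_0\le3m^2-K\min(\delta p,q_0^2)+2q_0\min(S,q_0),
$$

where $m^2\le\tau^2(1-1/R)/16$ by (C4). If $\delta p\ge q_0^2$, the right side is negative. In the remaining case it suffices to prove

$$
K\delta p-2q_0S=\langle Wn\rangle>3m^2,\qquad W=(Kc^2-2\gamma^2Qs)/\varepsilon.\tag{E2}
$$

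Let $v=(1+\gamma^2)^{-1/2}$. From $n\ge\sin^2\chi/(1+\cos\chi)$ and (E1),

$$
n\ge n_R:=\frac{R\gamma^2}{(1+v)[(1+R)\gamma^2+\mu\varepsilon^2]} .
$$

By (3), $c^2/(Q\varepsilon^3)$ is a probability density, under which $\gamma^2/\varepsilon^2$ has mean

$$
\omega=\frac{\langle s^2\varepsilon\rangle}{Q}=\frac{P+2\gamma^2Q}{3Q}.
$$

Jensen's inequality gives

$$
\delta p\ge\langle n_Rc^2/\varepsilon\rangle\ge\frac{\gamma^2QR}{(1+v)[(1+R)\omega+\mu]}.\tag{E3}
$$

### 3. The range $\mu\le0.99$

Split $W=W_+-W_-$ into its positive and negative parts. Since $n_R\le n\le1$,

$$
\langle Wn\rangle\ge\langle Wn_1\rangle-\langle W_-(1-n_1)\rangle+\langle W_+(n_R-n_1)\rangle.\tag{E4}
$$

For the first term, the substitution $x=\cos\varphi$ gives

$$
\langle n_1\sin\varphi\rangle=\frac{2\gamma}{\pi(1+v)}\int_0^1\frac{dx}{2+\mu-2\mu x^2}\le\frac{\gamma}{\pi(1+v)} .
$$

Indeed, the integral is convex in $\mu$ and at most $1/2$ at $\mu=0$ and $\mu=1$. With (E3),

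$$
\langle Wn_1\rangle\ge\frac{4\gamma^2Q}\pi X,\qquad X=\frac1{1+v}\Big[\frac{\pi K}{4(2\omega+\mu)}-\frac12\Big].
$$

For the second term, $(1-n_1)/\varepsilon$ decreases with $\varepsilon$ because $n_1<1/3$. Bound it by its value at $\varepsilon=\gamma$, use $\varepsilon W_-\le s\max(0,2\gamma^2Q-Kc^2)$, and integrate over $c$:

$$
\langle W_-(1-n_1)\rangle\le\frac{4\gamma^2Q}\pi Y,\qquad Y=\frac23\Big[1-\frac1{(1+v)(2+\mu)}\Big]\sqrt{\frac{2Q}K}.
$$

We now show that $X>Y$. The quantities $P$, $Q$, and $v$ increase with $\mu$, while $q_0=\langle s\sin\varphi\rangle$ decreases. The ratio $P/Q$ decreases by Chebyshev's inequality. Thus $K$ increases and $2\omega+\mu=(4-\mu+2P/Q)/3$ decreases.

On any interval, $X$ and $Y$ can therefore be bounded by evaluating each ingredient at its unfavorable endpoint. The table uses the elliptic integrals of Ref. [11]. Its last two columns hold on the entire interval from the preceding row's $\mu$ to the current one.

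| $\mu$ | $P$ | $Q$ | $K$ | $2\omega+\mu$ | $X\ge$ | $Y\le$ |
|---|---|---|---|---|---|---|
| 0 | 0.5 | 0.5 | 2.75 | 2 | | |
| 0.25 | 0.5173 | 0.5559 | 2.803 | 1.870 | 0.33 | 0.32 |
| 0.50 | 0.5394 | 0.6410 | 2.873 | 1.728 | 0.37 | 0.36 |
| 0.75 | 0.5703 | 0.8025 | 2.980 | 1.557 | 0.42 | 0.41 |
| 0.90 | 0.5991 | 1.0422 | 3.090 | 1.417 | 0.51 | 0.47 |
| 0.99 | 0.6296 | 1.7231 | 3.229 | 1.247 | 0.60 | 0.59 |

The first two terms of (E4) thus have a positive sum.

Finally, $n_R/n_1\ge2R/(1+R)\ge1+\frac12(1-1/R)$. Using $\gamma^2Q\ge\tau^2$ and $X\ge0.33$, the third term of (E4) is at least

$$
\frac2\pi\gamma^2QX\Big(1-\frac1R\Big)\ge0.21\,\tau^2\Big(1-\frac1R\Big)\ge3m^2 .
$$

This proves (E2).

### 4. The range $\mu\ge0.99$

By monotonicity, $K\ge3.22$, $Q\ge1.72$, $\omega Q\le0.222$, and $\omega\le0.13$. Equation (E3) gives

$$
\frac{\delta p}{\gamma^2Q}\ge\frac{R}{2(1.13+0.222R/Q)}.\tag{E5}
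$$

For $R\ge5Q$ this implies $\delta p>q_0^2$, a case already settled. Assume $1\le R\le5Q$.

Since $\Omega^2\le\varepsilon^2+\lambda_2^2$, we have $n\le1-a_0+a_0\sin^2\theta$, where $a_0=\varepsilon/\sqrt{\varepsilon^2+\lambda_2^2}$. In the contribution of $1-a_0$ to $S$, integrate over $c$ and extend the range to $(0,\infty)$. For the remainder, use (C4) and $\xi\le R/(1+R)$. The result is

$$
S\le\frac{\gamma\ln(1+R)}{\pi\sqrt\mu}+\frac{\gamma R}{(1+R)^{3/2}}\le\gamma\,[0.32\ln(1+R)+0.385].
$$

Also $3m^2\le0.11\gamma^2Q(R-1)$. Bounding the logarithm by its tangent at $R=1$ gives

$$
2q_0S+3m^2\le\gamma^2Q\,(0.79+0.43R).
$$

The right side of (E5), multiplied by $3.22$, is concave in $R$. It exceeds $1.27$ at $R=1$ and $3.5Q$ at $R=5Q$. It therefore exceeds $0.79+0.43R$ throughout the interval. This proves (E2) and completes the proof of Theorem 3. ∎
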